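\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\FOS}{\mathcal{FOS}}
\newcommand{\G}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\Qt}{\mathbb{Q}[t^{\pm1}]}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mainthm}{Theorem~\ref{thm:main}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Primary decomposition of knot concordance]{A Short Proof of the Cochran--Harvey--Leidy Theorem on Primary Decomposition of Knot Concordance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
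Cochran, Harvey and Leidy proved that $n$-fold compositions of robust doubling operators with strongly coprime sequences of Alexander polynomials give independent infinite rank subgroups of $\F_n/\F_{n.5}$. We give a short proof of this theorem and of its refinement for the derived series localized at a sequence of polynomials. No ring is localized at a polynomial and no higher-order Blanchfield form is constructed. Their place is taken by one divisibility relation in the group ring of an abelian group, which we contradict by evaluating a complex character.
\end{abstract}

\maketitle

\section{Introduction}

Two oriented knots in $S^3$ are \textbf{concordant} if they cobound a smooth annulus in $S^3\times[0,1]$. Under connected sum the concordance classes form the \textbf{knot concordance group} $\mathcal C$. Cochran, Orr and Teichner \cite{COT1} defined its \textbf{$(n)$-solvable filtration}
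$$
\cdots\subset\F_{n.5}\subset\F_n\subset\cdots\subset\F_{0.5}\subset\F_0\subset\mathcal C .
$$
The quotient $\F_0/\F_{0.5}$ is detected by Levine's invariants, which are indexed by the prime factors of the Alexander polynomial \cite{Le}. S.-G.~Kim and T.~Kim found a similar splitting for invariants of $\F_1/\F_{1.5}$ \cite{KK}. Cochran, Harvey and Leidy showed in \cite{CHL1} that every $\F_n/\F_{n.5}$ has infinite rank. In \cite{CHL2} they showed that it contains independent copies of $\Z^\infty$ indexed by $n$-tuples of polynomials. Their theorem reads as follows. The \emph{type} of a composition of robust operators is its sequence of Alexander polynomials, and the other terms are recalled below.

\begin{mainthm}
Let $\{\R_i\}$ be any family of compositions of $n$ robust doubling operators whose types are pairwise strongly coprime. For each $i$ let $\{J_{ij}\}_j$ be a family of Arf invariant zero knots that is independent of the innermost operator of $\R_i$. Then the knots $\R_i(J_{ij})$ are linearly independent in $\F_n/\F_{n.5}$.
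\end{mainthm}

Our goal is a short proof of this result, which is \cite[Theorem 7.7]{CHL2}. The same argument gives the two finer statements from which it was deduced, \cite[Theorems 6.2 and 7.5]{CHL2}. No result of \cite{CHL2} is assumed. We do not discuss the applications in the last two sections of that paper.

The difficulty lies in one point. An infection curve $\alpha$, of order $p$ in an Alexander module, must be shown to survive in a solvable quotient of the fundamental group of a $4$-manifold, even after all torsion strongly coprime to $p$ has been divided out. For this purpose \cite{CHL2} constructs an Ore localization of a noncommutative group ring at $p$ and studies cyclic modules over it. It proves by a spectral sequence that the Blanchfield form over this ring is nonsingular. It then introduces $(n,\cP)$-bordisms and carries over to them the exactness, signature and self-annihilation theorems of \cite{CHL1}.

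We use none of these. Suppose that one of the relevant group ring elements $s$ annihilates $\alpha$. Then $p\alpha$ and $s\alpha$ bound $2$-chains $c$ and $d$. Although the whole group ring is noncommutative, $p$ and $s$ both lie in the group ring $\Q A$ of an abelian subgroup, so $sc-pd$ is a cycle. Intersecting this cycle with $d$ shows that
$$
p\ \text{ divides }\ s\,b\,\bar s\ \text{ in }\Q A,
$$
where $b/p$ is the \emph{classical} Blanchfield self-linking of $\alpha$. A character of $A$ whose values are rational powers of a root of $p$ sends $p$ to zero and $sb\bar s$ to a non-zero number, which is a contradiction (Lemmas~\ref{lem:character} and~\ref{lem:survive}).

There are two further simplifications. We build our $4$-manifolds by gluing along part of the boundary, so that they always have connected boundary and $H_1\cong\Z$. The theory of bordisms then reduces to the additivity of the Euler characteristic (Lemmas~\ref{lem:rank} and~\ref{lem:glue}). Also, one short statement, Lemma~\ref{lem:natural}, does the work of the functoriality and idempotency results for the localized series.

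The outline of the proof is that of \cite{CHL1,CHL2}: cap off all summands but one, remove the operators from the remaining summand one at a time, and let robustness select the ribbon disks. Section~\ref{sec:trivial} and the selection of the disk in Proposition~\ref{prop:step} follow those papers closely. Our intersection computation adapts the classical proof that a class which dies in a slice disk exterior has zero self-linking. The use of non-zero self-linking to keep a curve alive comes from \cite{CHL1}. Davis \cite[Section 6]{Da} has a counterpart of our divisibility step, stated for localized rings, and Cha's Blanchfield bordisms \cite{Cha2} are an earlier substitute for the bordisms of \cite{CHL1}. The extensions of \cite{CHL2} in \cite{CHL3,Bu,Da} continue to use its localizations. The methods of \cite{Cha1,ChK} dispense with robustness, but they require the deepest knots to have large signatures, and so do not give the theorem above.

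\subsection*{Conventions}
We fix $n\ge1$. Manifolds are smooth, compact, connected and oriented. The exterior of a knot $K$ is $X_K$, its zero surgery is $M_K$, and $\A(K)=H_1(M_K;\Qt)$. The derived series of a group $G$ is $G^{(k)}$. A homomorphism on the fundamental group of a space and its restrictions to subspaces have the same name. A bar denotes the involution $g\mapsto g^{-1}$ of a group ring.

\section{The derived series localized at $\cP$ and its filtration}\label{sec:series}

The definitions in this section are those of \cite{CHL2}. Non-zero polynomials $p,q\in\Qt$ are \textbf{strongly coprime} if $\zeta^i\neq\xi^j$ whenever $\zeta,\xi\in\mathbb C^*$ are roots of $p$ and $q$ respectively and $i,j$ are non-zero integers. Fix an $n$-tuple $\cP=(p_1,\dots,p_n)$ of non-zero polynomials. An $n$-tuple $(q_1,\dots,q_n)$ is \textbf{strongly coprime to $\cP$} if $q_1$ is coprime to $p_1$, or if $q_k$ is strongly coprime to $p_k$ for some $k>1$. Call $q\in\Z[t^{\pm1}]$ \textbf{$k$-admissible} if $q(1)\ne0$ and $q$ is coprime to $p_1$ (when $k=1$) or strongly coprime to $p_k$ (when $k>1$).

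\begin{defn}\label{def:series}
Let $G$ be a group with $H_1(G)\cong\Z$. Its \textbf{(polarized) derived series localized at $\cP$} begins with $G_0=G$ and $G_1=[G,G]$. Write $A_k=G_{k-1}/G_k$. For $1\le k\le n$ let $S_k=S_k(G)\subset\Z A_k$ be the set of finite products of elements $q(a)$, where $q$ is $k$-admissible, $a\in A_k$, and $a$ is a generator if $k=1$. The ring $\Z A_k$ acts on $G_k/[G_k,G_k]$ by conjugation. Let $G_{k+1}$ consist of the elements of $G_k$ whose class is annihilated by some member of $S_k$.
\end{defn}

The set $S_k$ is a multiplicative subset of a commutative ring. It contains the non-zero integers, and it is preserved by the involution and by conjugation in $G$. Hence $G_{k+1}$ is a normal subgroup of $G$, and $A_{k+1}$ is a torsion-free abelian group with no $S_k$-torsion. In particular $G^{(k)}\subset G_k$, and $G/G_k$ is poly-(torsion-free abelian), abbreviated \textbf{PTFA}.

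In \cite{CHL2} the group $G_{k+1}$ is written $G^{(k+1)}_\cP$ and is described as the kernel of the map from $G_k$ to a localization of $(G_k/[G_k,G_k])\otimes\Q$. The kernel of localization at a set $S$ is the $S$-torsion, so after clearing denominators this is the definition above.

\begin{lem}\label{lem:natural}
Let $1\le m\le n+1$ and let $f\colon B\to G/G_m$ induce an isomorphism on $H_1$. Then $f(B_k)\subset G_k/G_m$ for all $k\le m$. In particular, a homomorphism $B\to G$ that induces an isomorphism on $H_1$ carries each $B_k$ into $G_k$.
\end{lem}

\begin{proof}
This is clear for $k\le1$. Suppose it holds up to some $k$ with $1\le k<m$. Then $f$ induces a map $B_{k-1}/B_k\to A_k$, which is an isomorphism if $k=1$, and which therefore carries $S_k(B)$ into $S_k(G)$. It also induces an equivariant map $B_k/[B_k,B_k]\to A_{k+1}$. The target has no $S_k(G)$-torsion, so this map kills $B_{k+1}$.
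\end{proof}

The next lemma is all that we need to know about strong coprimality.

\begin{lem}\label{lem:character}
Suppose $p_k$ is the Alexander polynomial of a knot and $\zeta\in\mathbb C^*$ is a root of $p_k$. Let $\mu\in A_k$ be non-trivial, and a generator if $k=1$. Then there is a ring homomorphism $\theta\colon\Q A_k\to\mathbb C$ such that $\theta(\mu)=\zeta$ and $\theta(s)\neq0$ for all $s\in S_k$.
\end{lem}

\begin{proof}
Since $\mu$ has infinite order, there is a homomorphism $f\colon A_k\to\Q$ with $f(\mu)=1$. Write $\zeta=e^z$ and set $\theta(a)=e^{f(a)z}$ for $a\in A_k$. For $q$ and $a$ as in Definition~\ref{def:series} we must check that $\theta(a)$ is not a root of $q$. If $k=1$ then $\theta(a)=\zeta^{\pm1}$ is a root of the symmetric polynomial $p_1$, which is coprime to $q$. If $k>1$ then either $f(a)=0$ and $\theta(a)=1$, or $f(a)=i/j\ne0$ and $\theta(a)^j=\zeta^i$. Admissibility excludes a root of $q$ in both cases.
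\end{proof}

By \textbf{$r$ hyperbolic pairs} in a $4$-manifold we mean closed embedded surfaces $L_1,D_1,\dots,L_r,D_r$ with trivial normal bundles, such that $L_i$ meets $D_i$ transversely in one point and there are no other intersections.

\begin{defn}
A \textbf{solution} for a knot $K$ is a $4$-manifold $V$ with $\partial V=M_K$ for which $H_1(M_K)\to H_1(V)$ is an isomorphism, together with hyperbolic pairs that form a basis of $H_2(V)$. Let $G=\pi_1(V)$. We call $V$ a \textbf{$(k,\cP)$-solution} if every $\pi_1(L_i)$ and $\pi_1(D_i)$ maps into $G_k$, and a \textbf{$(k.5,\cP)$-solution} if moreover every $\pi_1(L_i)$ maps into $G_{k+1}$. The knots with such solutions form $\F^\cP_k$ and $\F^\cP_{k.5}$. The derived series defines \textbf{$(k)$-solutions}, $\F_k$ and $\F_{k.5}$ in the same way.
\end{defn}

Thus $\F_{n.5}\subset\F^\cP_{n.5}$. These conditions depend only on the concordance class, since by Lemma~\ref{lem:natural} they persist when a homology cobordism is attached to $V$. A solution with $r$ pairs has signature zero and $H_3(V)\cong H^1(V,M_K)=0$, so $\chi(V)=2r$. A slice disk exterior is a solution with $r=0$.

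\section{von Neumann signatures and infection}\label{sec:rho}

We quote three standard facts about a PTFA group $\G$.
\begin{itemize}
\item[(A1)] $\Q\G$ is an Ore domain, so it embeds in a skew field of fractions $\K$, which is flat over it \cite[Proposition 2.5]{COT1}.
\item[(A2)] If $X$ is a finite connected complex with $\beta_1(X)=1$ and $\pi_1(X)\to\G$ is non-trivial, then $H_0(X;\K)=H_1(X;\K)=0$ \cite[Propositions 2.9 and 2.11]{COT1}.
\item[(A3)] A map of free $\Q\G$-modules is injective if it becomes injective on tensoring with the trivial module $\Q$ \cite{St}; see also \cite[Section 2]{COT1}.
\end{itemize}

A closed $3$-manifold $M$ and a homomorphism $\phi\colon\pi_1(M)\to\G$ have a real \textbf{von Neumann $\rho$-invariant} $\rho(M,\phi)$ \cite{CG}. The following properties come from \cite[Section 5]{COT1} and \cite[Proposition 5.1]{COT2}; see \cite[Proposition 2.2]{CHL1}.
\begin{itemize}
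\item[(B1)] $\rho(M,\phi)$ depends only on $M$ and $\ker\phi$. It changes sign with the orientation of $M$, and is zero if $\phi$ is trivial.
\item[(B2)] If $\phi$ has infinite cyclic image, then $\rho(M_K,\phi)$ is the average $\rho_0(K)$ of the Levine--Tristram signature function of $K$.
\item[(B3)] Suppose $\phi$ extends over a $4$-manifold $V$ of signature zero with $\partial V=M$. If the intersection form on $H_2(V;\K)$ is nonsingular and vanishes on a subspace of half the dimension, then $\rho(M,\phi)=0$.
\end{itemize}

\begin{lem}\label{lem:rank}
Suppose $\partial W=M_K$, $\beta_1(W)=1$, and $\phi\colon\pi_1(W)\to\G$ is non-trivial on $M_K$. Then $H_2(W;\K)$ has dimension $\chi(W)$ and its intersection form is nonsingular.
\end{lem}

\begin{proof}
By (A2) and duality $H_*(M_K;\K)=0$. Hence the form is nonsingular and $H_j(W;\K)$ is dual to $H_{4-j}(W;\K)$. By (A2) these groups vanish for $j\ne2$.
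\end{proof}

The following is the form of \cite[Theorem 4.2]{COT1} that we need.

\begin{lem}\label{lem:vanish}
Let $V$ be a solution for $K$. If $\phi\colon\pi_1(V)\to\G$ kills every $\pi_1(L_i)$, then $\rho(M_K,\phi)=0$. In particular this holds for every $\phi$ if $V$ is a slice disk exterior.
\end{lem}

\begin{proof}
We may assume that $\phi$ is non-trivial on $M_K$. The $L_i$ lift to the $\G$-cover, and the intersection form vanishes on the span of the lifts. By Lemma~\ref{lem:rank} and (B3) it is enough to show that these $r$ lifts are independent in $H_2(V;\K)$. Let $C_*$ be the $\Q\G$-chain complex of a finite $3$-complex homotopy equivalent to $V$. The boundary map and cycles representing the lifts define a map $C_3\oplus(\Q\G)^r\to C_2$. It is injective after tensoring with $\Q$, because $H_3(V)=0$ and the $L_i$ are independent in $H_2(V)$. By (A3) and (A1) it is injective over $\K$.
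\end{proof}

Let $R$ be a knot and let $\alpha\subset X_R$ be a curve that is unknotted in $S^3$, with tubular neighborhood $T$. \textbf{Infection} by a knot $K$ replaces $T$ by $X_K$. The meridian of $K$ is glued to the longitude of $\alpha$, which we also call $\alpha$, and the longitude of $K$ to the reversed meridian of $\alpha$. This turns $R$ into a knot $R_\alpha(K)$. With $N=M_R-\operatorname{int}T$ we have
\begin{equation}\label{eq:pieces}
M_R=N\cup T,\qquad M_{R_\alpha(K)}=N\cup X_K,\qquad M_K=X_K\cup -T .
\end{equation}
Our last quoted property of $\rho$ is its additivity under infection, a Mayer--Vietoris computation \cite[Lemma 2.3]{CHL1}; compare \cite[Proposition 3.2]{COT2}.
\begin{itemize}
\item[(B4)] If $\phi\colon\pi_1(M_{R_\alpha(K)})\to\G$ kills the longitude of $K$, then it extends uniquely over $N\cup X_K\cup T$, and
$$\rho(M_{R_\alpha(K)},\phi)=\rho(M_R,\phi)+\rho(M_K,\phi).$$
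\end{itemize}

If $\alpha$ is a meridian of $R$ then $R_\alpha(K)=R\#K$. If $R$ is ribbon and $lk(R,\alpha)=0$ then $R_\alpha$ is a \textbf{doubling operator}. In this case $R_\alpha(K)$ has the Seifert form of $R$, so that $\rho_0(R_\alpha(K))=0$, and there is an isomorphism $\A(R_\alpha(K))\cong\A(R)$ that preserves the class of $\alpha$. The \textbf{type} of a composition of doubling operators
$$
\R=R^1_{\alpha_1}\circ\dots\circ R^n_{\alpha_n}
$$
is $(q_1,\dots,q_n)$, where $q_k$ is the order of $\alpha_k$ in $\A(R^k)$. We number the operators from the outside in, which is the reverse of the order in \cite{CHL2}. Given a knot $J$ we write
\begin{equation}\label{eq:Kk}
K_n=J,\qquad K_{k-1}=R^k_{\alpha_k}(K_k),\qquad\text{so that } K_0=\R(J).
\end{equation}

\section{Iterated doubles in the localized filtration: Triviality}\label{sec:trivial}

The following proposition supplies the $4$-manifolds with which we shall cap off unwanted summands. Its last part is \cite[Theorem 6.2]{CHL2}.

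\begin{prop}\label{prop:cap}
Let $\R$ be a composition of $n$ doubling operators and let $J$ have Arf invariant zero. Then $\R(J)$ has an $(n)$-solution $Z$, with group $G=\pi_1(Z)$, and there is an element $\nu\in G^{(n)}$ with the following properties.
\begin{itemize}
\item[(1)] For every homomorphism $\psi$ from $G$ to a PTFA group, $\rho(\partial Z,\psi)$ equals $0$ if $\psi(\nu)=1$, and equals $\rho_0(J)$ otherwise.
\item[(2)] If the type of $\R$ is strongly coprime to $\cP$, then $\nu\in G_{n+1}$ and $\R(J)\in\F^\cP_{n+1}$.
\end{itemize}
\end{prop}

\begin{proof}
Let $\mu_k$ be the meridian of the knot $K_k$ of \eqref{eq:Kk}, and put $\nu=\mu_n$. An Arf invariant zero knot has a $(0)$-solution with infinite cyclic fundamental group \cite[Sections 3 and 5]{COT2}. Let $Z^n$ be one for $J$. Given a solution $Z^k$ for $K_k$, take a ribbon disk exterior $U$ for $R^k$ and set $Z^{k-1}=U\cup_T Z^k$. By \eqref{eq:pieces} its boundary is $M_{K_{k-1}}$. Since $H_1(T)\to H_1(Z^k)$ is an isomorphism, the Mayer--Vietoris sequence gives $H_1(Z^{k-1})\cong H_1(U)$ and $H_2(Z^{k-1})\cong H_2(Z^k)$. So $Z^{k-1}$ is a solution with the same surfaces. Let $Z=Z^0$. Its surfaces lie in $Z^n$, whose fundamental group is generated by $\nu$.

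The group $\pi=\pi_1(X_{K_{k-1}})$ is normally generated by $\mu_{k-1}$, and $\mu_k=\alpha_k$ lies in $\pi^{(1)}$. Therefore
\begin{equation}\label{eq:deeper}
\mu_{k-1}\in G^{(j)}\ \Rightarrow\ \mu_k\in G^{(j+1)},\qquad\quad \mu_{k-1}\in G_j\ \Rightarrow\ \mu_k\in G_{j+1}.
\end{equation}
It follows that $\mu_k\in G^{(k)}$ for every $k$, and that $Z$ is an $(n)$-solution.

By (B4) and Lemma~\ref{lem:vanish}, applied $n$ times, $\rho(\partial Z,\psi)=\rho(M_J,\psi)$. On $M_J$ the map $\psi$ factors through $\pi_1(Z^n)\cong\Z$, and PTFA groups are torsion-free. So (B1) and (B2) give (1).

For (2), let $(q_1,\dots,q_n)$ be the type and let $k$ be a coordinate that makes it strongly coprime to $\cP$. As $q_k$ divides an Alexander polynomial, $q_k(1)\neq0$. Hence some integer multiple $q$ of $q_k$ is $k$-admissible and annihilates $\mu_k$ in $\pi^{(1)}/\pi^{(2)}$. Since $\pi$ maps into $G_{k-1}$, the element $q(\mu_{k-1})\in S_k$ annihilates $\mu_k$ in $G_k/[G_k,G_k]$. (For $k=1$, note that $\mu_0$ generates $A_1$.) Thus $\mu_k\in G_{k+1}$, and $\nu\in G_{n+1}$ by \eqref{eq:deeper}. So $Z$ is an $(n+1,\cP)$-solution.
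\end{proof}

\section{Iterated doubles in the localized filtration: Nontriviality}\label{sec:nontrivial}

\subsection{Robust operators}

Let $R$ be a knot and $\pi=\pi_1(M_R)$. A submodule $P\subset\A(R)$ determines the normal subgroup $\widetilde P=\ker(\pi^{(1)}\to\A(R)/P)$ of $\pi$. If $P$ is isotropic for the classical Blanchfield form, then
$$
\rho(R,P)=\rho(M_R,\pi\to\pi/\widetilde P)
$$
is called a \textbf{first-order signature} of $R$. These numbers form the set $\FOS(R)$.

\begin{defn}[{\cite[Definition 7.2]{CHL2}}]\label{def:robust}
A doubling operator $R_\alpha$ is \textbf{robust} if
\begin{itemize}
\item[(1)] $\alpha$ generates $\A(R)$, and $\A(R)\cong\Qt/(\delta\bar\delta)$ with $\delta$ irreducible; and
\item[(2)] every isotropic $P$ with $\rho(R,P)=0$ is the kernel of $\A(R)\to H_1(U;\Qt)$ for some ribbon disk exterior $U$ of $R$.
\end{itemize}
\end{defn}

Say that a family of knots $\{J_j\}$ is \textbf{independent of $R_\alpha$} if the numbers $\rho_0(J_j)$ are linearly independent over $\Q$ and their rational span meets that of $\FOS(R)$ only in $0$. The first of these conditions is left implicit in the statements in \cite{CHL2}. It is used in the proof there, and without it all the $J_j$ could be unknots.

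\subsection{The main theorems}

\begin{thm}[{\cite[Theorem 7.5]{CHL2}}]\label{thm:robust}
Let $\R$ be a composition of $n$ robust doubling operators, of type $\cP$. Let $\{J_j\}$ be a family of Arf invariant zero knots that is independent of the innermost operator of $\R$. Then the knots $\R(J_j)$ lie in $\F_n$, and no non-trivial linear combination of them lies in $\F^\cP_{n.5}$.
\end{thm}

\begin{thm}[{\cite[Theorem 7.7]{CHL2}}]\label{thm:main}
Let $\{\R_i\}$ be any family of compositions of $n$ robust doubling operators whose types are pairwise strongly coprime. For each $i$ let $\{J_{ij}\}_j$ be a family of Arf invariant zero knots that is independent of the innermost operator of $\R_i$. Then the knots $\R_i(J_{ij})$ are linearly independent in $\F_n/\F_{n.5}$.
\end{thm}

Infinite families of operators and knots to which the theorems apply can be found in \cite[Examples 7.3 and 7.4]{CHL2} and \cite[Proposition 2.6]{COT2}. We deduce both theorems from one statement about a single relation.

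\begin{thm}\label{thm:relation}
Let $\R=R^1_{\alpha_1}\circ\dots\circ R^n_{\alpha_n}$ be a composition of robust doubling operators, of type $\cP$. Let $\R_1,\dots,\R_h$ be arbitrary compositions of $n$ doubling operators, let $J,J_1,\dots,J_h$ have Arf invariant zero, and let $e_l=\pm1$. Suppose that
$$
\R(J)\ \#\ e_1\R_1(J_1)\ \#\cdots\#\ e_h\R_h(J_h)\in\F^\cP_{n.5}.
$$
Then there is a set $I\subset\{1,\dots,h\}$, containing no $l$ for which the type of $\R_l$ is strongly coprime to $\cP$, such that
$$
-\rho_0(J)-\sum_{l\in I}e_l\,\rho_0(J_l)\in\FOS(R^n).
$$
\end{thm}

\begin{proof}[Deduction of Theorems~\ref{thm:robust} and~\ref{thm:main}]
The knots lie in $\F_n$ by Proposition~\ref{prop:cap}. Suppose that a non-trivial combination $\sum m_{ij}\R_i(J_{ij})$ lies in $\F_{n.5}$. After relabeling and changing sign, $m_{11}>0$. Let $\cP$ be the type of $\R_1$. The combination then lies in $\F^\cP_{n.5}$. (For Theorem~\ref{thm:robust} there is only one index $i$, and the argument starts here.) Write it as a connected sum with $|m_{ij}|$ summands equal to $\operatorname{sign}(m_{ij})\R_i(J_{ij})$, and apply Theorem~\ref{thm:relation} with one copy of $\R_1(J_{11})$ singled out. Summands with $i\ne1$ do not contribute. We obtain integers $c_j$ for which $-\sum_j c_j\rho_0(J_{1j})$ is a first-order signature of the innermost ribbon knot of $\R_1$. All copies of $\R_1(J_{11})$ have positive sign, so $c_1\ge1$. This contradicts independence.
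\end{proof}

\subsection{Fillings and the proof of Theorem~\ref{thm:relation}}

\begin{defn}
A \textbf{filling} of a knot $K$ is a $4$-manifold $W$ with $\partial W=M_K$, $H_1(W)\cong\Z$ and $\chi(W)=2r$, together with $r$ hyperbolic pairs whose fundamental groups map into $G_n$, where $G=\pi_1(W)$. It has \textbf{depth $0$} if the meridian of $K$ generates $H_1(W)$. It has \textbf{depth $k$}, for $1\le k\le n$, if the meridian lies in $G_k$ but not in $G_{k+1}$.
\end{defn}

An $(n,\cP)$-solution is a filling of depth $0$. The next construction will be used both to remove a summand and to remove an operator.

\begin{lem}\label{lem:glue}
Let $W$ be a filling of an infected knot $R_\alpha(K)$ and let $U$ be an $(n)$-solution for $R$. Then $W'=W\cup_N-U$ is a filling of $K$, and $H_1(W)\to H_1(W')$ is an isomorphism. For every homomorphism $\psi$ from $\pi_1(W')$ to a PTFA group,
$$
\rho(\partial W',\psi)=\rho(\partial W,\psi)-\rho(\partial U,\psi).
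$$
\end{lem}

\begin{proof}
By \eqref{eq:pieces}, $\partial W'=X_K\cup-T=M_K$, and the formula is (B4). The group $H_1(N)$ is generated by the meridians of $R$ and $\alpha$. The first generates $H_1(U)\cong\Z$. The second bounds in $T\subset U$ and in $X_K\subset W$. So $H_1(W)\cong H_1(W')$ by the Mayer--Vietoris sequence. Since $\chi(N)=0$ we have $\chi(W')=\chi(W)+\chi(U)$, which is twice the number of pairs in $W$ and $U$ together. The fundamental groups of these surfaces map into $\pi_1(W')_n$: for those in $W$ by Lemma~\ref{lem:natural}, and for those in $U$ because they map into $\pi_1(W')^{(n)}$.
\end{proof}

\begin{prop}\label{prop:step}
Let $1\le k\le n$ and let $R_\alpha$ be a robust operator for which $R$ has Alexander polynomial $p_k$. Let $W$ be a filling of $R_\alpha(K)$ of depth $k-1$, let $G=\pi_1(W)$, and let $\phi\colon G\to G/G_{k+1}$ be the projection. Then
\begin{itemize}
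\item[(1)] $\rho(\partial W,\phi)-\rho_0(K)\in\FOS(R)$;
\item[(2)] if this number is zero, then $R$ has a ribbon disk exterior $U$ for which the filling $W\cup_N-U$ of $K$ has depth $k$.
\end{itemize}
\end{prop}

The proposition is proved in the next subsection. We first show how it gives the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:relation}]
Let $V$ be an $(n.5,\cP)$-solution for the connected sum, and let $Z_l$ and $\nu_l$ be given by Proposition~\ref{prop:cap} for $\R_l(J_l)$. A connected sum with $e_l\R_l(J_l)$ is an infection of that knot along its meridian. So we may start from $V$ and apply Lemma~\ref{lem:glue} with $U=e_lZ_l$ for each $l$ in turn. The result is a filling $W_0$ of $K_0=\R(J)$. The meridians of all the summands are homologous in $W_0$ and generate $H_1(W_0)$. Thus $W_0$ has depth $0$, and Lemma~\ref{lem:natural} applies to the inclusions of $V$ and of the $Z_l$.

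Let $B=\pi_1(W_0)$, and let $\psi$ be any homomorphism from $B$ to a PTFA group that kills $B_{n+1}$. Then $\rho(\partial V,\psi)=0$ by Lemma~\ref{lem:vanish}. Lemma~\ref{lem:glue} and Proposition~\ref{prop:cap}(1) now give
\begin{equation}\label{eq:rho}
\rho(\partial W_0,\psi)=-\sum_{l\in I(\psi)}e_l\,\rho_0(J_l),\qquad I(\psi)=\{l\mid\psi(\nu_l)\ne1\}.
\end{equation}
By Proposition~\ref{prop:cap}(2), $I(\psi)$ contains no $l$ for which the type of $\R_l$ is strongly coprime to $\cP$. If $\psi$ kills $B_n$ then $I(\psi)$ is empty.

We construct $W_0\subset W_1\subset\dots\subset W_{n-1}$, where $W_k$ is a filling of depth $k$ of the knot $K_k$ of \eqref{eq:Kk}, obtained from $W_{k-1}$ by attaching a ribbon disk exterior as in Lemma~\ref{lem:glue}. Suppose that $W_{k-1}$ has been constructed, where $1\le k\le n$. Let $G=\pi_1(W_{k-1})$ and let $\phi\colon G\to G/G_{k+1}$ be the projection. Then $\phi$ kills $B_{k+1}$ by Lemma~\ref{lem:natural}, and
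$$
\rho(\partial W_{k-1},\phi)=\rho(\partial W_0,\phi)
$$
by Lemmas~\ref{lem:glue} and~\ref{lem:vanish}. If $k<n$ then $\phi$ kills $B_n$, so this number is zero by \eqref{eq:rho}. Also $\rho_0(K_k)=0$, since $K_k$ is in the image of a doubling operator. So Proposition~\ref{prop:step}(2) provides $W_k$. If $k=n$ then Proposition~\ref{prop:step}(1) and \eqref{eq:rho} give the conclusion of the theorem, with $I=I(\phi)$.
\end{proof}

\subsection{Survival of the infection curve and the proof of Proposition~\ref{prop:step}}

\begin{lem}\label{lem:survive}
Let $1\le k\le n$, let $W$ be a filling of depth $k-1$ of a knot $K$, and let $G=\pi_1(W)$. Suppose that $\A(K)\cong\Qt/(p_k)$ is non-zero and is generated by a loop $\alpha\in\pi_1(M_K)^{(1)}$. Then $\alpha\in G_k$ and $\alpha\notin G_{k+1}$.
\end{lem}

\begin{proof}
Write $M=M_K$, $p=p_k$, $\G=G/G_k$ and $\La=\Q\G$. The meridian $\mu$ normally generates $\pi_1(M)$. So $\pi_1(M)$ maps into $G_{k-1}$, and $\alpha\in G_k$. The image of $\pi_1(M)$ in $\G$ is the infinite cyclic subgroup of $A_k$ generated by $\mu$. Setting $t=\mu$ gives inclusions
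$$
\Qt\subset\Q A_k\subset\La .
$$
The $\G$-cover of $M$ is a disjoint union of copies of the infinite cyclic cover, and we lift $\alpha$ to the copy that contains the base point. Chains of the $\G$-cover form left $\La$-modules, and cochains are $\La$-linear maps to $\La$. The Poincar\'e dual of a class $y$ is represented by the equivariant intersection number $x\mapsto\sum_{g}(x\cdot gy)\,g$. Replacing $y$ by $\lambda y$ multiplies it on the right by $\bar\lambda$.

In the infinite cyclic cover choose a rational $2$-chain $c$ with $\partial c=p\alpha$ and a $2$-cocycle $w$ dual to $\alpha$. Put $b=w(c)\in\Qt$. By definition $b/p$ is the classical Blanchfield self-linking of $\alpha$. That form is nonsingular and $\alpha$ is a generator, so $b$ is coprime to $p$. The $\La$-linear extension of $w$ is dual to $\alpha$ in the $\G$-cover of $M$.

Suppose that $\alpha\in G_{k+1}$. Since $H_1(W;\La)=(G_k/[G_k,G_k])\otimes\Q$, there are $s\in S_k$ and $d\in C_2(W;\La)$ with $\partial d=s\alpha$. Let $u$ be a $2$-cocycle on $W$ dual to the class of $d$ in $H_2(W,M;\La)$.

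Because $k\le n$, the $2r$ surfaces of the filling lift to the $\G$-cover, and suitable lifts have the standard hyperbolic intersection matrix. After adding a $\La$-linear combination of them to $d$, we may assume that $u$ vanishes on each of them. They are independent in $H_2(W;\K)=\K\otimes_\La H_2(W;\La)$, which has dimension $2r$ by Lemma~\ref{lem:rank}, so they are a basis. As $\La\subset\K$, it follows that $u$ vanishes on every $2$-cycle.

The elements $s$ and $p$ of $\Q A_k$ commute, so $sc-pd$ is a cycle. Therefore
$$
s\,u(c)=p\,u(d).
$$
The restriction of $u$ to $M$ is dual, up to sign, to $\partial d=s\alpha$. So it equals $\pm w\bar s+v\circ\partial$ for some $1$-cochain $v$, and
$$
u(c)=\pm b\bar s+p\,v(\alpha).
$$
The two equations give
$$
\pm\, s\,b\,\bar s=p\,\bigl(u(d)-s\,v(\alpha)\bigr).
$$
The map $\La\to\Q A_k$ that discards the group elements outside $A_k$ is $\Q A_k$-linear. Applying it, we find that $p$ divides $sb\bar s$ in $\Q A_k$.

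Now let $\zeta\in\mathbb C^*$ be a root of $p$ and take $\theta$ from Lemma~\ref{lem:character}. Then $\theta(p)=0$. On the other hand $\theta(b)=b(\zeta)\ne0$, and $\theta(s)\theta(\bar s)\neq0$ because $s,\bar s\in S_k$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:step}]
By Lemma~\ref{lem:survive}, applied to the knot $R_\alpha(K)$, the element $\phi(\alpha)$ is non-trivial and lies in the torsion-free abelian normal subgroup $A_{k+1}$. Since $\alpha$ is the meridian of $K$, the group $\phi(\pi_1(X_K))$ is infinite cyclic and $\phi$ kills the longitude of $K$. By (B4) and (B2), $\phi$ induces a homomorphism $\phi_R$ on $\pi=\pi_1(M_R)$, and
$$
\rho(\partial W,\phi)-\rho_0(K)=\rho(M_R,\phi_R).
$$

Since $W$ has depth $k-1$, the map $\phi_R$ takes values in $G_{k-1}/G_{k+1}$, and the meridian of $R$ has infinite order in $A_k$. Hence $\ker\phi_R\subset\pi^{(1)}$ and $\phi_R(\pi^{(1)})\subset A_{k+1}$. Let the submodule $P$ be the kernel of the induced map
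$$
\A(R)=(\pi^{(1)}/\pi^{(2)})\otimes\Q\longrightarrow A_{k+1}\otimes\Q .
$$
As $A_{k+1}$ is torsion-free, $\ker\phi_R=\widetilde P$. Since $\alpha\notin P$, the submodule $P$ is proper, so it lies in $\delta\A(R)$ or in $\bar\delta\A(R)$. Both are isotropic, because $\delta\bar\delta$ annihilates $\A(R)$. By (B1), $\rho(M_R,\phi_R)=\rho(R,P)\in\FOS(R)$. This proves (1).

Suppose that $\rho(R,P)=0$, and let $U$ be a ribbon disk exterior given by Definition~\ref{def:robust}(2). The map $\pi\to\pi_1(U)$ is onto, as it is for every ribbon disk. An element of its kernel lies in $\pi^{(1)}$ and represents a class in $P$, so it lies in $\widetilde P=\ker\phi_R$. Thus $\phi_R$ factors through $\pi_1(U)$. By van Kampen's theorem $\phi$ extends to
$$
\phi'\colon G'=\pi_1(W\cup_N-U)\longrightarrow G/G_{k+1}.
$$
Both $G\to G'$ and $\phi'$ induce isomorphisms on $H_1$, by Lemma~\ref{lem:glue}. Lemma~\ref{lem:natural} applied to the first map gives $\alpha\in G'_k$. Applied to the second it gives $\phi'(G'_{k+1})=1$, and hence $\alpha\notin G'_{k+1}$. So the new filling has depth $k$, which proves (2).
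\end{proof}

Theorems~\ref{thm:robust}, \ref{thm:main} and~\ref{thm:relation} are now proved.

\begin{rem}
Theorem~\ref{thm:robust} is also asserted in \cite{CHL2} for the \emph{unrestricted} series, in which the first coordinate is treated like the others. To obtain that version, omit the special provisions for $k=1$ throughout Section~\ref{sec:series}. The proofs are otherwise unchanged.
\end{rem}

\end{document}
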